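\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=21cm,heightrounded]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Sharp thresholds for a critical NLS system with $K$-wise competition]{On a critical nonlinear Schr\"odinger system with $K$-wise competition: sharp thresholds and boundary concentration}
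\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which couplings the component-wise Nehari level of a Sobolev critical Schr\"odinger system with repulsive $K$-wise interaction is attained, on any smooth bounded domain of $\R^N$ and for all $N\ge3$ and $K\ge3$. If $N\ge5$, it is attained for every coupling $\beta<0$. If $N=3,4$, there is a threshold $\beta^*\in[-\infty,0)$ such that it is attained for $\beta>\beta^*$ and not for $\beta<\beta^*$; it is also attained at a finite threshold, except possibly when $N=K=3$. The threshold is infinite exactly when the partially segregated problem has a minimizer, and on every domain it is finite for suitable coefficients. Hence the additional hypothesis made by Fan, Giaretto and Soave in these dimensions cannot simply be dropped. We also prove that a component can be lost in the strong competition limit only if $N=5$. In this dimension the loss does occur, on every domain, for suitable coefficients. The lost component concentrates at the boundary, and we find the exact orders of its scale and of its distance from the boundary.
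\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with states of minimal energy, having $K$ non-zero components, for the system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_i+\lambda_i u_i=\mu_i|u_i|^{2^*-2}u_i+\beta f_q(u_i)\displaystyle\prod_{j\ne i}|u_j|^q&\text{in }\Omega\\
u_i\in H_0^1(\Omega)
\end{cases}\qquad i=1,\dots,K.
\end{equation}
The domain $\Omega\subset\R^N$ is smooth and bounded, $\mu_i>0$, $\beta<0$, and
\[
N\ge3,\qquad K\ge3,\qquad 2^*=\frac{2N}{N-2},\qquad q=\frac{2^*}{K}\in(0,2].
\]
We put $f_q(s)=|s|^{q-2}s$ for $s\neq0$, and $f_q(0)=0$. No relation between $N$ and $K$ is imposed. Note that $q=2$ only for $N=K=3$.

We write $|\cdot|_s$ for the norm of $L^s$, $\Lambda_1$ for the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$, and $S$ for the best Sobolev constant. Let $\lambda^*$ be the largest number such that
\begin{equation}\label{eq:lambda-star}
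|\nabla v|_2^2-\lambda^*|v|_2^2\ge S|v|_{2^*}^2\qquad\text{for every }v\in H_0^1(\Omega).
\end{equation}
By \cite{BN}, $\lambda^*=0$ if $N\ge4$, and $0<\lambda^*<\Lambda_1$ if $N=3$. Our standing assumption is
\begin{equation}\label{eq:Lambda}\tag{$\Lambda$}
-\Lambda_1<\lambda_i<-\lambda^*,\qquad i=1,\dots,K.
\end{equation}
It guarantees, again by \cite{BN}, the existence of a positive ground state for each of the equations
\begin{equation}\label{eq:BN}
-\Delta z+\lambda_iz=\mu_i|z|^{2^*-2}z,\qquad z\in H_0^1(\Omega).
\end{equation}

When the critical interaction is pairwise, least energy positive solutions exist for all negative couplings. For two components this is due to Chen and Zou, in \cite{CZ12} for $N=4$ and in \cite{CZ15} for $N\ge5$. For more components see \cite{CS,TYZ} when $N\ge4$, and \cite{LYZ} when $N=3$. With a $K$-wise interaction, strong competition only forces the product of all the components to vanish. This partial segregation was studied in \cite{Gi,ST}, and least energy solutions in the subcritical regime were studied in \cite{GS}.

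The closest work to ours is the paper \cite{FGS} of Fan, Giaretto and Soave; its companion \cite{FGS2} deals with $\beta>0$. They assume $q\ge1$, which leaves eight pairs $(N,K)$, and minimize the energy on the component-wise Nehari set. They prove that the infimum is attained for every $\beta<0$ when $N=5,6$ and $K=3$. For $N=3,4$ they reach the same conclusion under a sufficient condition, called $(C)$, involving $|\Omega|$, the second Dirichlet eigenvalue and the coefficients. As $\beta\to-\infty$, they show that either the minimizers converge strongly or one component is lost. They exclude the loss for $N=6$ and, under $(C)$, for $N=3,4$. Their work leaves open what happens for $N=3,4$ without $(C)$, and whether a component can really be lost for $N=5$. We answer both questions, and we remove the restriction $q\ge1$.

\subsection{Precise setting and main results}

Let $H:=H_0^1(\Omega,\R^K)$, and set
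\[
\|v\|_i^2:=|\nabla v|_2^2+\lambda_i|v|_2^2,\qquad P(\mf u):=\int_\Omega\prod_{j=1}^K|u_j|^q\,dx,\qquad D_{\beta,i}(\mf u):=\mu_i|u_i|_{2^*}^{2^*}+\beta P(\mf u).
\]
The energy of \eqref{eq:system} is
\[
E_\beta(\mf u):=\sum_{i=1}^K\Big(\frac12\|u_i\|_i^2-\frac{\mu_i}{2^*}|u_i|_{2^*}^{2^*}\Big)-\frac\beta qP(\mf u)=\sum_{i=1}^K\Big(\frac12\|u_i\|_i^2-\frac1{2^*}D_{\beta,i}(\mf u)\Big).
\]
The component-wise Nehari set and its level are
\[
\cM_\beta:=\big\{\mf u\in H:\ \|u_i\|_i^2=D_{\beta,i}(\mf u)>0\ \text{ for every }i\big\},\qquad\cB_\beta:=\inf_{\cM_\beta}E_\beta.
\]
On $\cM_\beta$ the energy coincides with $J(\mf u):=\frac1N\sum_i\|u_i\|_i^2$. We also allow the value $\beta=-\infty$, with the convention that $\beta P(\mf u)=0$ if $P(\mf u)=0$. Then $\cM_{-\infty}$ consists of the vectors with $\prod_ju_j=0$ whose components lie on their scalar Nehari manifolds, and $\cB_{-\infty}$ is the \emph{partially segregated level}. When we write $\beta<0$, we mean that $\beta$ is finite. Passing to absolute values, we can always take minimizers to be nonnegative.

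For $q\ge1$, a \emph{solution} of \eqref{eq:system} is a weak solution. For $q<1$ the coupling is singular, and we regard \eqref{eq:system} as a free boundary problem, in the spirit of \cite{Ph}. In this case a \emph{solution} is a vector $\mf u\in H\cap C^1(\Omega)\cap C(\overline\Omega)$, vanishing on $\partial\Omega$, whose $i$-th equation holds weakly in the open set $\{u_i\ne0\}$ for every $i$. For nonnegative solutions this includes the free boundary condition $\nabla u_i=0$ on $\Omega\cap\partial\{u_i>0\}$. A solution is \emph{fully non-trivial} if none of its components vanishes identically. Such a solution belongs to $\cM_\beta$: test the $i$-th equation with $\operatorname{sgn}(u_i)(|u_i|-t)^+$ and let $t\to0^+$. Therefore a solution which attains $\cB_\beta$ is a \emph{least energy fully non-trivial solution}.

For $v\in H_0^1(\Omega)\setminus\{0\}$ we define
\[
R_i(v):=\frac1N\mu_i^{-\frac{N-2}2}\frac{\|v\|_i^N}{|v|_{2^*}^N},\qquad B_{\mu_i}:=\inf R_i,\qquad A_{\mu_i}:=\frac1N\mu_i^{-\frac{N-2}2}S^{N/2}.
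\]
Thus $B_{\mu_i}$ is the ground state energy of \eqref{eq:BN}, $A_{\mu_i}$ is the energy of a bubble, and $0<B_{\mu_i}<A_{\mu_i}$ by \eqref{eq:Lambda}. As in \cite{FGS}, compactness is governed by the level
\[
\cC:=\min_{1\le\ell\le K}\cC_\ell,\qquad\text{where}\quad\cC_\ell:=A_{\mu_\ell}+\sum_{j\ne\ell}B_{\mu_j}.
\]

Our first result extends \cite[Theorem 1.2]{FGS}, which covers $(N,K)=(5,3)$ and $(6,3)$.

\begin{theorem}\label{thm:high}
Let $N\ge5$ and $K\ge3$, and assume \eqref{eq:Lambda}. For every $\beta<0$, the level $\cB_\beta$ is attained by a nonnegative least energy fully non-trivial solution of \eqref{eq:system}.
\end{theorem}

In the two remaining dimensions we identify the couplings for which a minimizer exists, with no further condition on the domain or on the coefficients.

\begin{theorem}\label{thm:low}
Let $N\in\{3,4\}$ and $K\ge3$, and assume \eqref{eq:Lambda}. There exists $\beta^*\in[-\infty,0)$, with
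\begin{equation}\label{eq:explicit}
|\beta^*|\ge\Big(\prod_{i=1}^K\mu_i\Big)^{1/K}\bigg[1-\Big(\frac1{\cC}\sum_{i=1}^KB_{\mu_i}\Big)^{\frac2{N-2}}\bigg]>0,
\end{equation}
such that the following statements hold.
\begin{enumerate}
\item If $\beta^*<\beta<0$, then $\cB_\beta<\cC$, and $\cB_\beta$ is attained by a nonnegative least energy fully non-trivial solution of \eqref{eq:system}.
\item If $-\infty<\beta<\beta^*$, then $\cB_\beta=\cC$, and $\cB_\beta$ is not attained.
\item If $\beta^*>-\infty$ and $(N,K)\ne(3,3)$, then $\cB_{\beta^*}=\cC$ is attained by a nonnegative least energy fully non-trivial solution.
\item $\beta^*=-\infty$ if and only if $\cB_{-\infty}$ is attained. This is the case whenever $\cB_{-\infty}<\cC$.
\end{enumerate}
\end{theorem}

Condition $(C)$ implies $\cB_{-\infty}<\cC$, because the competitor used in \cite[Lemma 5.4]{FGS} is partially segregated. Thus Theorem \ref{thm:low} contains \cite[Theorem 1.3]{FGS}, and (4) replaces $(C)$ by a necessary and sufficient condition. We next show that this condition can fail on every domain. Let
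\[
\tau_i:=|\lambda_i|-\lambda^*>0
\]
be the distance of $\lambda_i$ from the upper end of the range \eqref{eq:Lambda}.

\begin{theorem}\label{thm:non}
Let $N\in\{3,4,5\}$ and $K\ge3$, and assume \eqref{eq:Lambda}.
\begin{enumerate}
\item There exists $\eta_1>0$, depending only on $\Omega$ and on $(\lambda_j,\mu_j)_{j<K}$, such that $\cB_{-\infty}$ is not attained if $\mu_K^{-(N-2)/2}\tau_K<\eta_1$.
\item If $N=3$, there exists $\eta_2>0$, depending only on $\Omega$ and $K$, such that $\cB_{-\infty}$ is not attained if $\max_i\tau_i<\eta_2$.
\item If $N\in\{3,4\}$ and all the data except $\lambda_K$ are fixed, then $\beta^*=O(\tau_K)$ as $\tau_K\to0^+$.
\end{enumerate}
\end{theorem}

By (3), for $N=3,4$ the conclusion of Theorem \ref{thm:high} is false on every domain and for every given $\beta<0$, as soon as $\lambda_K$ is close enough to $-\lambda^*$. This differs from the pairwise case recalled above. By (2), for $N=3$ the threshold can be finite even if all the $\lambda_i$, and all the $\mu_i$, coincide.

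We turn to the strong competition limit.

\begin{theorem}\label{thm:limit}
Let $N\ge3$ and $K\ge3$, and assume \eqref{eq:Lambda}. Let $\beta_n<0$, $\beta_n\to-\infty$, and let $\mf u_n\in\cM_{\beta_n}$ be a nonnegative minimizer for $\cB_{\beta_n}$. Then $\beta_nP(\mf u_n)\to0$ and, along a subsequence, one of the following holds:
\begin{enumerate}
\item[(I)] for some $\ell$ with $\cC_\ell=\cC$ we have $u_{\ell,n}\rightharpoonup0$ and $J(\mf u_n)\to\cC$, while for $i\ne\ell$ the component $u_{i,n}$ converges strongly to a positive ground state of \eqref{eq:BN};
\item[(II)] $\mf u_n$ converges strongly in $H$ to a minimizer for $\cB_{-\infty}$.
\end{enumerate}
If $N\ne5$, then {\rm(I)} does not occur.
\end{theorem}

The alternative is the one found in \cite[Theorem 1.4]{FGS} for $q\ge1$. To describe the case $N=5$, we use the Aubin--Talenti bubbles
\[
U_{\eps,y}(x):=[N(N-2)]^{\frac{N-2}4}\Big(\frac{\eps}{\eps^2+|x-y|^2}\Big)^{\frac{N-2}2}.
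\]
We set $d(x):=\dist(x,\partial\Omega)$, and we write $a\asymp b$ if $a/b$ stays between two positive constants.

\begin{theorem}\label{thm:five}
In the setting of Theorem \ref{thm:limit}, let $N=5$ and $\gamma:=\frac{9K}{7K+5}$.
\begin{enumerate}
\item Both alternatives occur on every domain. If $\cB_{-\infty}$ is not attained, as in Theorem \ref{thm:non}-(1), then only {\rm(I)} occurs. If $\cB_{-\infty}<\cC$, then only {\rm(II)} occurs; this is the case if $\lambda_1$ and $\lambda_2$ are close enough to $-\Lambda_1$, the other data being fixed.
\item Whenever {\rm(I)} occurs, there are $\eps_n>0$ and $y_n\in\Omega$ such that $u_{\ell,n}-\mu_\ell^{-3/4}U_{\eps_n,y_n}\to0$ in $D^{1,2}(\R^5)$, and
\[
\eps_n\asymp|\beta_n|^{-\gamma},\qquad d(y_n)\asymp|\beta_n|^{-\gamma/3},\qquad\cC-\cB_{\beta_n}\asymp|\beta_n|^{-2\gamma}.
\]
\end{enumerate}
\end{theorem}

For $K=3$, the case left open in \cite{FGS}, this gives $\eps_n\asymp|\beta_n|^{-27/26}$ and $d(y_n)\asymp|\beta_n|^{-9/26}$.

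\begin{remark}
Two borderline cases are not decided here: attainment at $\beta=\beta^*$ when $N=K=3$, and the choice between (I) and (II) when $N=5$ and $\cB_{-\infty}=\cC$ is attained. Theorem \ref{thm:low}-(2) concerns the level $\cB_\beta$, and does not exclude fully non-trivial solutions of higher energy. For $q<1$ we do not claim that the equations hold in the sense of distributions across the free boundaries.
\end{remark}

Let us outline the proofs. We first write $\cB_\beta$ as the unconstrained infimum of a sum of quotients. Together with one-sided variations, this yields compactness below $\cC$ without differentiating the interaction, and therefore for every $q>0$. The upper bounds for $\cB_\beta$ come from a truncated bubble placed near the boundary, an idea which we take from \cite{CZ15,FGS}.

The main new ingredients are lower bounds. A uniform Hopf lemma and Hardy's inequality show that an almost optimal scalar component pays an energy at least $c\,\omega$ in order to be small on a set of measure $\omega$. On the other hand, for $N\le5$, a component supported on such a set saves at most $C\tau_i\omega$ with respect to a bubble. This comparison proves non-attainment for the segregated problem. For finite $\beta$, the stability of the Sobolev inequality shows that the tail of a concentrating component overlaps all the other components by a definite amount. The resulting interaction is larger than the available gain if $N=3,4$, and it determines the rates if $N=5$. No uniqueness or non-degeneracy of the scalar ground states is needed.

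\subsection*{Structure of the paper}
Section \ref{sec:setting} contains the unconstrained formulation and the proof that minimizers are solutions. Section \ref{sec:compactness} contains the upper bounds and the compactness alternative. In Section \ref{sec:segregated} we prove parts (1) and (2) of Theorem \ref{thm:non}, and in Section \ref{sec:interaction} we bound the interaction from below. Theorems \ref{thm:high}, \ref{thm:low} and \ref{thm:non}-(3) are proved in Section \ref{sec:existence}, and Theorems \ref{thm:limit} and \ref{thm:five} in Section \ref{sec:asymptotic}. The letters $c,C$ denote positive constants which may change from line to line, and functions in $H_0^1(\Omega)$ are extended by zero.

\section{Variational setting}\label{sec:setting}

For $a,D>0$ let
\[
F(a,D):=\max_{t\ge0}\Big(\frac a2t^2-\frac D{2^*}t^{2^*}\Big)=\frac1Na^{\frac N2}D^{-\frac{N-2}2}.
\]
This function is strictly increasing in $a$ and strictly decreasing in $D$. Moreover, uniformly on compact subsets of $(0,\infty)^2$,
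\begin{equation}\label{eq:F}
F(a,D)=\frac a2-\frac D{2^*}+O\big((a-D)^2\big).
\end{equation}
For $\beta\in[-\infty,0)$ we define
\[
Q_\beta(\mf u):=\sum_{i=1}^KF\big(\|u_i\|_i^2,D_{\beta,i}(\mf u)\big)\quad\text{if $D_{\beta,i}(\mf u)>0$ for every $i$},
\]
and $Q_\beta(\mf u):=+\infty$ otherwise. Then $Q_\beta=J$ on $\cM_\beta$. If $P(\mf u)=0$ and no component of $\mf u$ is zero, then $Q_\beta(\mf u)=\sum_iR_i(u_i)$. We also note that
\begin{equation}\label{eq:component}
\frac1N\|u_i\|_i^2=R_i(u_i)\Big(1+\frac{|\beta|P(\mf u)}{\|u_i\|_i^2}\Big)^{\frac{N-2}2}\ge R_i(u_i)\ge B_{\mu_i}\qquad\text{for }\mf u\in\cM_\beta.
\end{equation}

The next lemma rests on maximization over component-wise rescalings, which is standard for competitive systems, see e.g.\ \cite{CS}.

\begin{lemma}\label{lem:Q}
For every $\beta\in[-\infty,0)$ we have $\cB_\beta=\inf_HQ_\beta$. The function $\beta\mapsto\cB_\beta$ is non-increasing and upper semicontinuous on $[-\infty,0)$.
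\end{lemma}

\begin{proof}
Clearly $\inf Q_\beta\le\cB_\beta$. Let $Q_\beta(\mf u)<\infty$, and put $\Phi(\mf t):=E_\beta(t_1u_1,\dots,t_Ku_K)$ for $\mf t\in[0,\infty)^K$. Since $\prod_jt_j^q\le\frac1K\sum_jt_j^{2^*}$, we have
\[
\Phi(\mf t)\le\sum_{i=1}^K\Big(\frac{t_i^2}2\|u_i\|_i^2-\frac{t_i^{2^*}}{2^*}D_{\beta,i}(\mf u)\Big)\le Q_\beta(\mf u).
\]
In particular $\Phi(\mf t)\to-\infty$ as $|\mf t|\to\infty$, so that $\Phi$ has a maximum point $\mf t$. No $t_i$ is zero: otherwise a small increase of $t_i$ would strictly increase the $i$-th scalar term, without decreasing the interaction term. Hence $\nabla\Phi(\mf t)=0$, that is, $(t_1u_1,\dots,t_Ku_K)\in\cM_\beta$. Therefore $\cB_\beta\le\Phi(\mf t)\le Q_\beta(\mf u)$.

For each $\mf u$, the map $\beta\mapsto Q_\beta(\mf u)$ is non-increasing and upper semicontinuous on $[-\infty,0)$. Both properties pass to the infimum.
\end{proof}

For $q\ge1$, the first assertion below is also contained in \cite[Proposition 5.7]{FGS}.

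\begin{proposition}\label{prop:solution}
Let $\beta<0$, and let $\mf u\in\cM_\beta$ be a nonnegative minimizer for $\cB_\beta$. Then $\mf u$ is a solution of \eqref{eq:system}, and $P(\mf u)>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Q}, $\mf u$ minimizes $Q_\beta$ in $H$. Thus \eqref{eq:F} gives
\begin{equation}\label{eq:penalized}
E_\beta(\mf u)\le E_\beta(\mf v)+C\sum_{j=1}^K\big(\|v_j\|_j^2-D_{\beta,j}(\mf v)\big)^2\qquad\text{for $\mf v$ close to $\mf u$ in $H$},
\end{equation}
and each bracket vanishes at $\mf v=\mf u$. If $q>1$, all the terms are of class $C^1$, and so $E_\beta'(\mf u)=0$. In Steps 1--3 we suppose that $q\le1$, and we vary a single component $u_i$.

\medskip
\noindent\textit{Step 1: $u_i\le Cd$.}
Let $0\le\varphi\in C_c^\infty(\Omega)$, and replace $u_i$ with $v_t:=(u_i-t\varphi)^+$, where $t>0$. This does not increase $P$, and
\[
\|v_t\|_i^2\le\|u_i\|_i^2-2t\int_\Omega(\nabla u_i\cdot\nabla\varphi+\lambda_iu_i\varphi)\,dx+o(t),\qquad|v_t|_{2^*}^{2^*}=|u_i|_{2^*}^{2^*}-2^*t\int_\Omega u_i^{2^*-1}\varphi\,dx+o(t).
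\]
The minimality of $Q_\beta(\mf u)$, the monotonicity of $F$ and \eqref{eq:F} yield
\[
-\Delta u_i\le g_i:=|\lambda_i|u_i+\mu_iu_i^{2^*-1}.
\]
The Brezis--Kato iteration \cite{BK} applies to nonnegative subsolutions, and gives $u_i\in L^s(\Omega)$ for all $s<\infty$. Then $(-\Delta)^{-1}g_i\in C^1(\overline\Omega)$, and $0\le u_i\le(-\Delta)^{-1}g_i\le Cd$.

\medskip
\noindent\textit{Step 2: $u_i\in C^1(\Omega)$.}
We use harmonic replacement, as in \cite{GG}. Let $B_r\Subset\Omega$ be a ball, and let $h$ be harmonic in $B_r$ and equal to $u_i$ outside $B_r$. Put $\kappa:=q/2$ and
\[
X:=\int_{B_r}|\nabla(u_i-h)|^2dx=|\nabla u_i|_2^2-|\nabla h|_2^2,\qquad Y:=\int_{B_r}|u_i-h|^\kappa dx.
\]
By Step 1, $h$ and the components of $\mf u$ are uniformly bounded. Hence $X+Y\to0$ as $r\to0$, uniformly in the center, and replacing $u_i$ with $h$ changes each of $|u_i|_2^2$, $|u_i|_{2^*}^{2^*}$ and $P$ by at most $CY$. For small $r$, \eqref{eq:penalized} gives $X\le CY+C(X+Y)^2$, and thus $X\le CY$. By the H\"older and Poincar\'e inequalities, $Y\le Cr^{N(1-\kappa/2)}(r^2X)^{\kappa/2}$. It follows that $X\le Cr^{N+2\alpha}$, where $\alpha:=\kappa/(2-\kappa)\in(0,1)$. Since $h$ is harmonic, for concentric balls $B_\rho\subset B_r$ we get
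\[
\int_{B_\rho}|\nabla u_i-(\nabla u_i)_{B_\rho}|^2dx\le C\Big(\frac\rho r\Big)^{N+2}\int_{B_r}|\nabla u_i-(\nabla u_i)_{B_r}|^2dx+Cr^{N+2\alpha},
\]
where $(\cdot)_B$ is the average on $B$. Campanato's iteration gives $u_i\in C^{1,\alpha}_{\rm loc}(\Omega)$. By Step 1, $u_i$ also vanishes continuously on $\partial\Omega$.

\medskip
\noindent\textit{Step 3: the equation.}
Replace $u_i$ with $u_i+t\varphi$, where $\varphi\in C_c^\infty(\{u_i>0\})$. The terms of \eqref{eq:penalized} are differentiable at $t=0$, so the $i$-th equation holds weakly in $\{u_i>0\}$. This completes the case $q<1$. If $q=1$ and $\varphi\in C_c^\infty(\Omega)$, the same variation changes $P$ by at most $C|t||\varphi|_1$, and \eqref{eq:penalized} gives $|\int_\Omega\nabla u_i\cdot\nabla\varphi\,dx|\le C|\varphi|_1$. Thus $\Delta u_i\in L^\infty(\Omega)$ and $u_i\in W^{2,2}_{\rm loc}(\Omega)$. Consequently $\Delta u_i=0$ a.e.\ in $\{u_i=0\}$, and the equation holds a.e.\ and weakly in $\Omega$.

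\medskip
\noindent\textit{Step 4: $P(\mf u)>0$.}
Now $q>0$ is arbitrary. Suppose that $P(\mf u)=0$. We show that all the components are positive in $\Omega$, which is absurd. If $q\ge1$, each $u_i$ solves \eqref{eq:BN}, and the strong maximum principle applies. If $q<1$, then $u_i$ is superharmonic in $\{u_i>0\}$. If this set were not the whole of $\Omega$, it would contain a ball whose boundary passes through a zero $x_0\in\Omega$ of $u_i$. Hopf's lemma would give $\nabla u_i(x_0)\ne0$, which is impossible at an interior minimum of a $C^1$ function.
\end{proof}

\section{Energy estimates and compactness}\label{sec:compactness}

\subsection{Upper bounds for $\cB_\beta$}
When $N=5$ we have $q=\frac{10}{3K}$, and the number $\gamma$ of Theorem \ref{thm:five} satisfies
\begin{equation}\label{eq:gamma}
2+\frac1\gamma=\frac{25}9+\frac q6.
\end{equation}

\begin{lemma}\label{lem:upper}
We have $\cB_\beta\le\cB_{-\infty}\le\cC$ for every $\beta<0$. Moreover:
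\begin{enumerate}
\item if $N\ge6$, then $\cB_{-\infty}<\cC$;
\item if $N=5$, then $\cB_\beta\le\cC-c(1+|\beta|)^{-2\gamma}$ for every $\beta<0$, with $c$ independent of $\beta$;
\item if $N=5$ and $\lambda_1,\lambda_2$ are close enough to $-\Lambda_1$, the other data being fixed, then $\cB_{-\infty}<\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_i\in C^1(\overline\Omega)$ be a positive ground state of \eqref{eq:BN}, and fix $\ell$ with $\cC_\ell=\cC$. For small $r>0$ choose $y\in\Omega$ with $d(y)=4r$. Let $\xi,\zeta$ be smooth functions, with values in $[0,1]$ and gradients bounded by $C/r$, such that
\[
\xi=1\text{ in }B_r(y),\quad\xi=0\text{ outside }B_{2r}(y),\qquad\zeta=0\text{ in }B_{2r}(y),\quad\zeta=1\text{ outside }B_{3r}(y).
\]
For $0<\eps\le r$ put $w:=\xi U_{\eps,y}$. Recall that $|\nabla U_{\eps,y}|_2^2=|U_{\eps,y}|_{2^*}^{2^*}=S^{N/2}$ on $\R^N$, and that
\[
U_{\eps,y}(x)+|x-y|\,|\nabla U_{\eps,y}(x)|\le C\eps^{\frac{N-2}2}|x-y|^{2-N}.
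\]
It follows that $|\nabla w|_2^2\le S^{N/2}+C(\eps/r)^{N-2}$ and $|w|_{2^*}^{2^*}\ge S^{N/2}-C(\eps/r)^N$. Integrating over $B_\eps(y)$, we also have $|w|_{2^*}\ge c$ and $|w|_2^2\ge c\eps^2$. Since $\lambda_\ell<0$,
\begin{equation}\label{eq:bubble}
R_\ell(w)\le A_{\mu_\ell}+C(\eps/r)^{N-2}-c\eps^2.
\end{equation}
If $z\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$, then $|z|\le Cr$ in $B_{3r}(y)$, and hence
\begin{equation}\label{eq:hole}
\|\zeta z\|_j^2=\|z\|_j^2+O(r^N),\qquad|\zeta z|_{2^*}^{2^*}=|z|_{2^*}^{2^*}+O(r^N).
\end{equation}
Take $j\ne\ell$. Consider the vector with $w$ in the $\ell$-th place, $\zeta z_j$ in the $j$-th place, and $z_i$ in the remaining ones. Its interaction is zero, so Lemma \ref{lem:Q} gives
\[
\cB_\beta\le\cB_{-\infty}\le\cC+Cr^N+C(\eps/r)^{N-2}-c\eps^2.
\]
Letting $\eps\to0$ and then $r\to0$, we obtain $\cB_{-\infty}\le\cC$.

For $N\ge5$ we choose $r=L\eps^{(N-4)/(N-2)}$, so that $(\eps/r)^{N-2}=L^{2-N}\eps^2$. We fix $L$ so large that \eqref{eq:bubble} becomes
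\begin{equation}\label{eq:gain}
R_\ell(w)\le A_{\mu_\ell}-c\eps^2\qquad\text{for all small }\eps.
\end{equation}
If $N\ge6$, then $N(N-4)>2(N-2)$. Thus $r^N=o(\eps^2)$, and (1) follows.

Let $N=5$, so that $r=L\eps^{1/3}$. Let $\mf v$ have $w$ in the $\ell$-th place and $z_i$ in all the others. Since $3q<5$ and $(K-1)q=\frac{10}3-q$, by \eqref{eq:gamma} we have
\[
P(\mf v)\le Cr^{(K-1)q}\eps^{\frac{3q}2}\int_{B_{2r}(0)}|x|^{-3q}dx\le C\eps^{\frac{3q}2}r^{\frac{25}3-4q}\le C\eps^{2+\frac1\gamma}.
\]
Take $\eps=\eps_0(1+|\beta|)^{-\gamma}$. Then $|\beta|P(\mf v)\le C\eps_0^{1/\gamma}\eps^2$ and, for small $\eps_0$,
\[
\cB_\beta\le Q_\beta(\mf v)\le\sum_{i=1}^KR_i(v_i)+C|\beta|P(\mf v)\le\cC-\big(c-C\eps_0^{1/\gamma}\big)\eps^2.
\]
This proves (2).

For (3) we may assume that $\lambda_1,\lambda_2\le-\Lambda_1/2$. As $R_\ell(w)$ is increasing in $\lambda_\ell$, \eqref{eq:gain} holds with constants independent of $\lambda_1$, $\lambda_2$ and $\ell$. Choose $j\in\{1,2\}\setminus\{\ell\}$, and in the first competitor replace $\zeta z_j$ with $\zeta\varphi_1$, where $\varphi_1$ is a first Dirichlet eigenfunction. By \eqref{eq:hole} and \eqref{eq:gain},
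\[
\cB_{-\infty}\le\cC-cr^6+C\big(\Lambda_1+\lambda_j+r^5\big)^{5/2}.
\]
If $r$ is fixed small enough and $\Lambda_1+\lambda_j\le r^5$, the right hand side is smaller than $\cC$.
\end{proof}

\subsection{Minimizing sequences}
The next statement covers a fixed coupling, a varying coupling and the segregated problem at the same time.

\begin{proposition}\label{prop:compact}
Let $\beta_n\to\beta$ in $[-\infty,0)$, and let $\mf u_n\in\cM_{\beta_n}$ be nonnegative with $J(\mf u_n)-\cB_{\beta_n}\to0$. Along a subsequence, either alternative {\rm(I)} of Theorem \ref{thm:limit} holds and $\beta_nP(\mf u_n)\to0$, or $\mf u_n$ converges strongly to a minimizer $\mf u\in\cM_\beta$ for $\cB_\beta$. In particular, for every $\beta\in[-\infty,0)$, the level $\cB_\beta$ is attained if $\cB_\beta<\cC$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:upper}, $\limsup J(\mf u_n)\le\cC$. We may assume that $\mf u_n\to\mf u$ weakly in $H$, strongly in $L^2$ and a.e., and that $\|u_{j,n}\|_j^2\to a_j$. By \eqref{eq:component}, $a_j\ge NB_{\mu_j}>0$.

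\medskip
\noindent\textbf{Case 1: $u_\ell=0$ for some $\ell$.}
Then $|u_{\ell,n}|_2\to0$, and the Sobolev inequality gives $\liminf R_\ell(u_{\ell,n})\ge A_{\mu_\ell}$. By \eqref{eq:component},
\[
\cC\ge\frac1N\sum_{j=1}^Ka_j\ge\cC_\ell\ge\cC.
\]
Hence $\cC_\ell=\cC=\lim J(\mf u_n)$, and for $i\ne\ell$ both $\frac1N\|u_{i,n}\|_i^2$ and $R_i(u_{i,n})$ tend to $B_{\mu_i}$. By \eqref{eq:component} again, $\beta_nP(\mf u_n)\to0$. Since $B_{\mu_i}<A_{\mu_i}$, normalized minimizing sequences for $R_i$ are relatively compact in $H_0^1(\Omega)$, by the proof of \cite[Lemma 1.2]{BN}. Thus $u_{i,n}\to u_i$ strongly, and $R_i(u_i)=\frac1N\|u_i\|_i^2=B_{\mu_i}$. This means that $u_i$ is a ground state of \eqref{eq:BN}, which is positive by the maximum principle.

\medskip
\noindent\textbf{Case 2: $u_i\ne0$ for every $i$.}
The Nehari identities show that $|\beta_n|P(\mf u_n)$ is bounded. If $\beta=-\infty$, Fatou's lemma gives $P(\mf u)=0$. In every case $\Pi:=|\beta|P(\mf u)$ is finite, and it is zero if $\beta=-\infty$. We claim that
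\begin{equation}\label{eq:claim}
\|u_i\|_i^2\le\mu_i|u_i|_{2^*}^{2^*}-\Pi=D_{\beta,i}(\mf u)\qquad\text{for every }i.
\end{equation}
Fix $i$ and a small $t>0$, and write $\theta_s:=1-(1-t)^s=st+O(t^2)$. Let $\mf v_n$ be obtained from $\mf u_n$ by replacing $u_{i,n}$ with $v_{i,n}:=(u_{i,n}-tu_i)^+$. Then $0\le v_{i,n}\le u_{i,n}$, and $v_{i,n}\to(1-t)u_i$ a.e.\ and in $L^2$. Since $|\nabla v_{i,n}|\le|\nabla(u_{i,n}-tu_i)|$,
\[
\limsup_{n\to\infty}\|v_{i,n}\|_i^2\le a_i-\theta_2\|u_i\|_i^2.
\]
We have $0\le u_{i,n}^{2^*}-v_{i,n}^{2^*}\le2^*u_{i,n}^{2^*-1}u_i$, and the right hand side is equi-integrable by H\"older's inequality. Vitali's theorem and Fatou's lemma give, respectively,
\[
|u_{i,n}|_{2^*}^{2^*}-|v_{i,n}|_{2^*}^{2^*}\to\theta_{2^*}|u_i|_{2^*}^{2^*},\qquad\liminf_{n\to\infty}\big(|\beta_n|P(\mf u_n)-|\beta_n|P(\mf v_n)\big)\ge\theta_q\Pi.
\]
Since $D_{\beta_n,j}(\mf u_n)\to a_j$, it follows that
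\[
\liminf_{n\to\infty}D_{\beta_n,j}(\mf v_n)\ge a_j-\delta_{ij}\theta_{2^*}\mu_i|u_i|_{2^*}^{2^*}+\theta_q\Pi>0,\qquad j=1,\dots,K.
\]
By Lemma \ref{lem:Q}, the monotonicity of $F$, \eqref{eq:F} and the identity $Kq=2^*$,
\[
\frac1N\sum_{j=1}^Ka_j=\lim_{n\to\infty}\cB_{\beta_n}\le\limsup_{n\to\infty}Q_{\beta_n}(\mf v_n)\le\frac1N\sum_{j=1}^Ka_j-t\Big(\|u_i\|_i^2-\mu_i|u_i|_{2^*}^{2^*}+\Pi\Big)+O(t^2).
\]
Letting $t\to0^+$, we obtain \eqref{eq:claim}. Now \eqref{eq:claim}, the weak lower semicontinuity of $J$ and Lemma \ref{lem:Q} give
\[
\cB_\beta\le Q_\beta(\mf u)\le J(\mf u)\le\lim_{n\to\infty}J(\mf u_n)=\lim_{n\to\infty}\cB_{\beta_n}\le\cB_\beta.
\]
Hence equality holds throughout, and also in \eqref{eq:claim}. Thus $\mf u\in\cM_\beta$ is a minimizer, and $\mf u_n\to\mf u$ strongly.

The last assertion follows by taking $\beta_n\equiv\beta$, since (I) requires $J(\mf u_n)\to\cC$.
\end{proof}

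\section{The partially segregated problem}\label{sec:segregated}

Let $\delta(v):=|\nabla v|_2^2-S|v|_{2^*}^2$ be the Sobolev deficit. Besides Hardy's inequality $|v/d|_2\le C|\nabla v|_2$ in $H_0^1(\Omega)$, we use two known results. The first one is the uniform Hopf lemma of Morel and Oswald, see \cite[Lemma 3.2]{BC}: there is $c_0=c_0(\Omega)>0$ such that
\begin{equation}\label{eq:Hopf}
h\in H_0^1(\Omega),\quad-\Delta h=g\ge0\qquad\Longrightarrow\qquad h\ge2c_0\Big(\int_\Omega g\,d\,dx\Big)d\quad\text{in }\Omega.
\end{equation}
It is stated there for bounded $g$, and it extends to $g\in L^{2N/(N+2)}(\Omega)$ by truncation and comparison. The second one is the Sobolev inequality with remainder of \cite{BN,BL}: if $1\le s<\frac N{N-2}$, then $|v|_s^2\le C(N,s)\,\delta(v)$ for all $v\in H_0^1(B_1(0))$. By Schwarz symmetrization and scaling, it implies that
\begin{equation}\label{eq:remainder}
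|v|_s^2\le C(N,s)\,|\{v\ne0\}|^{\frac2s-\frac2{2^*}}\,\delta(v)\qquad\text{for }v\in H_0^1(\Omega),\quad1\le s<\frac N{N-2}.
\end{equation}
We also record an elementary fact. For $v\ge0$, $v\ne0$, the set
\[
G(v):=\big\{x\in\Omega:\ v(x)\ge(2|\Omega|)^{-1/2}|v|_2\big\}
\]
carries at least half of $|v|_2^2$. Since $|\{x\in\Omega:d(x)<t\}|\to0$ as $t\to0$, H\"older's inequality shows that, for $s>2$,
\begin{equation}\label{eq:spread}
|v|_s\le M|v|_2\qquad\Longrightarrow\qquad|G(v)|\ge c\quad\text{and}\quad\int_\Omega v\,d\,dx\ge c|v|_2,
\end{equation}
with $c=c(M,s,\Omega)$.

The first lemma measures the energy that a function pays for being small on a set.

\begin{lemma}\label{lem:cost}
Let $v\in H_0^1(\Omega)$, with $v\ge0$ and $|v|_{2^*}=1$.
\begin{enumerate}
\item Let $0<\lambda<\Lambda_1$, $S_\lambda:=\inf\{|\nabla\varphi|_2^2-\lambda|\varphi|_2^2:\varphi\in H_0^1(\Omega),\ |\varphi|_{2^*}=1\}$ and $m:=\lambda\int_\Omega v\,d\,dx$. Then
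\[
m^2\,|\{x\in\Omega:v<c_0md\}|\le C(\Omega)\big(|\nabla v|_2^2-\lambda|v|_2^2-S_\lambda\big).
\]
\item For every $j$ there is $k_j>0$, depending only on $\Omega$, $\lambda_j$ and $\mu_j$, such that
\[
R_j(v)\ge B_{\mu_j}+k_j\,|\{x\in\Omega:v<k_jd\}|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $e:=|\nabla v|_2^2-\lambda|v|_2^2-S_\lambda$, and let $h\in H_0^1(\Omega)$ solve $-\Delta h=\lambda v+S_\lambda v^{2^*-1}$. For $\varphi\in H_0^1(\Omega)$, the convexity of $|\cdot|_{2^*}^2$ gives
\[
|\nabla(v+\varphi)|_2^2-\lambda|v+\varphi|_2^2\ge S_\lambda|v+\varphi|_{2^*}^2\ge S_\lambda\Big(1+2\int_\Omega v^{2^*-1}\varphi\,dx\Big).
\]
Expanding, and discarding the term $-\lambda|\varphi|_2^2$, we find
\[
e+2\int_\Omega\nabla(v-h)\cdot\nabla\varphi\,dx+|\nabla\varphi|_2^2\ge0.
\]
The choice $\varphi=h-v$ gives $|\nabla(h-v)|_2^2\le e$. By \eqref{eq:Hopf} we have $h\ge2c_0md$, so that $(h-v)/d\ge c_0m$ wherever $v<c_0md$. Hardy's inequality yields the conclusion.

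(2) Take $\lambda=|\lambda_j|$. Then $0<S_\lambda<S$, and
\[
R_j(v)-B_{\mu_j}=\frac1N\mu_j^{-\frac{N-2}2}\big((S_\lambda+e)^{N/2}-S_\lambda^{N/2}\big)\ge c\,e.
\]
If $e\ge(S-S_\lambda)/2$, the conclusion holds for small $k_j$ because $|\Omega|<\infty$. Otherwise $\lambda|v|_2^2\ge S-S_\lambda-e\ge(S-S_\lambda)/2$. Then \eqref{eq:spread} with $s=2^*$ gives $m\ge c$, and we apply (1).
\end{proof}

The second lemma bounds the energy that a function can save with respect to a bubble.

\begin{lemma}\label{lem:gain}
Let $N\in\{3,4,5\}$. There is $C=C(\Omega)$ such that
\[
R_i(v)\ge A_{\mu_i}-C\mu_i^{-\frac{N-2}2}\tau_i\,|\{v\ne0\}|\qquad\text{for every }v\in H_0^1(\Omega)\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
Let $|v|_{2^*}=1$ and $\omega:=|\{v\ne0\}|$. By the convexity of $t\mapsto t^{N/2}$, it suffices to prove that
\begin{equation}\label{eq:gain-goal}
\|v\|_i^2=S+\delta(v)-|\lambda_i||v|_2^2\ge S-C\tau_i\omega.
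\end{equation}
If $N=3$, then \eqref{eq:remainder} gives $|v|_2^2\le C\omega^{2/3}\delta(v)$. As $|\lambda_i|<\Lambda_1$, there is $\omega_0=\omega_0(\Omega)>0$ such that $\|v\|_i^2\ge S$ when $\omega\le\omega_0$. When $\omega>\omega_0$, \eqref{eq:lambda-star} and H\"older's inequality give $\|v\|_i^2\ge S-\tau_i\omega^{2/3}\ge S-\omega_0^{-1/3}\tau_i\omega$.

If $N=4,5$, define $s$ by $\frac1s=\frac1{2^*}+\frac1{N-2}$. Thus $s=\frac43$ for $N=4$ and $s=\frac{30}{19}$ for $N=5$, and in both cases $1<s<\frac N{N-2}$. By interpolation between $L^s$ and $L^{2^*}$, and by \eqref{eq:remainder},
\[
|v|_2^2\le|v|_s^{\frac{2(N-2)}N}\le C\omega^{\frac2N}\delta(v)^{\frac{N-2}N}.
\]
Young's inequality gives $|\lambda_i||v|_2^2\le\delta(v)+C|\lambda_i|^{N/2}\omega$. Since $|\lambda_i|=\tau_i<\Lambda_1$, \eqref{eq:gain-goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}, parts (1) and (2)]
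(1) Let $\mf u\in\cM_{-\infty}$ be nonnegative. Up to a null set, $\{u_K>0\}$ is contained in $\bigcup_{j<K}\{u_j=0\}$. By Lemmas \ref{lem:cost}-(2) and \ref{lem:gain},
\[
J(\mf u)=\sum_{i=1}^KR_i(u_i)\ge\cC_K+\Big(\min_{j<K}k_j-C\mu_K^{-\frac{N-2}2}\tau_K\Big)|\{u_K>0\}|.
\]
With $\eta_1:=C^{-1}\min_{j<K}k_j$, we obtain $J(\mf u)>\cC_K$. On the other hand, $\cC_K\ge\cC\ge\cB_{-\infty}$ by Lemma \ref{lem:upper}. Hence $\mf u$ is not a minimizer.

(2) Let $N=3$, and let $\mf u$ be a nonnegative minimizer for $\cB_{-\infty}$. Some component $u_i$ vanishes on a subset of $\Omega$ of measure at least $|\Omega|/K$. Put $v:=u_i/|u_i|_6$. From $J(\mf u)\le\cC_i$ and \eqref{eq:component} we get $R_i(v)\le A_{\mu_i}$, that is, $\|v\|_i^2\le S$. Therefore
\[
\delta(v)\le\Lambda_1|v|_2^2,\qquad|\nabla v|_2^2-\lambda^*|v|_2^2-S\le\tau_i|v|_2^2.
\]
The first inequality and \eqref{eq:remainder} give $|v|_{5/2}\le C|v|_2$, and so $\int_\Omega v\,d\,dx\ge c|v|_2$ by \eqref{eq:spread}. We apply Lemma \ref{lem:cost}-(1) with $\lambda=\lambda^*>0$, for which $S_\lambda=S$, and obtain $|v|_2^2\,|\Omega|/K\le C\tau_i|v|_2^2$. Thus $\tau_i$ is bounded from below by a positive constant depending only on $\Omega$ and $K$.
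\end{proof}

\begin{remark}
The proof of (1), including the bound $\cB_{-\infty}\le\cC$, does not use that $K\ge3$. For $K=2$ and $N\le5$, it shows that the level of two components with disjoint supports is not attained if $\mu_2^{-(N-2)/2}\tau_2$ is small. For $N=4,5$ this is incompatible with the phase separation theorem of \cite{TYZ}, as stated in arXiv:2109.14753, which asserts attainment for all $N\ge4$ and all coefficients satisfying \eqref{eq:Lambda}. It is consistent with \cite{CZ12,CZ15}, where the loss of a component is excluded only for $N\ge6$. No result of \cite{TYZ} is used in the present paper.
\end{remark}

\section{A lower bound for the interaction}\label{sec:interaction}

Throughout this section $N\in\{3,4,5\}$, $\beta<0$, and $\mf u\in\cM_\beta$ is a nonnegative vector with $J(\mf u)\le\cC_K$. By Lemma \ref{lem:upper}, every nonnegative minimizer is such a vector. We set
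\[
v:=\frac{u_K}{|u_K|_{2^*}},\qquad\sigma:=|v|_2\in\big(0,|\Omega|^{1/N}\big].
\]
We fix $\underline\lambda\in(-\Lambda_1,-\lambda^*)$ and let $\lambda_K$ vary in $[\underline\lambda,-\lambda^*)$. The constants may depend on $\underline\lambda$ and on the other data, but not on $\beta$, $\lambda_K$ or $\mf u$.

By \eqref{eq:component} and the Nehari identities, $\|u_i\|_i\asymp1$, $|u_i|_{2^*}\asymp1$ and $|\beta|P(\mf u)\le C$. Hence \eqref{eq:component} gives $J(\mf u)\ge\sum_iR_i(u_i)+c|\beta|P(\mf u)$, that is,
\[
\sum_{j<K}\big(R_j(u_j)-B_{\mu_j}\big)+c|\beta|P(\mf u)+\big(\cC_K-J(\mf u)\big)\le A_{\mu_K}-R_K(v).
\]
All the terms on the left are nonnegative, so $\|v\|_K^2\le S$. Moreover $\|v\|_K^2\ge S-\tau_K\sigma^2$ by \eqref{eq:lambda-star}, and thus the right hand side is at most $C\tau_K\sigma^2$. By Lemma \ref{lem:cost}-(2), there is a set $Z\subset\Omega$ such that
\begin{equation}\label{eq:Z}
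u_j\ge c\,d\quad\text{in }\Omega\setminus Z,\qquad j=1,\dots,K-1,
\end{equation}
and
\begin{equation}\label{eq:budget}
\delta(v)\le\Lambda_1\sigma^2,\qquad|Z|+|\beta|P(\mf u)+\big(\cC_K-J(\mf u)\big)\le C\tau_K\sigma^2.
\end{equation}
We shall use the Bianchi--Egnell inequality \cite{BE}: for every $\varphi\in D^{1,2}(\R^N)$,
\begin{equation}\label{eq:BE}
\inf_{a\in\R,\ \eps>0,\ y\in\R^N}\int_{\R^N}|\nabla(\varphi-aU_{\eps,y})|^2dx\le C(N)\,\delta(\varphi).
\end{equation}

\begin{proposition}\label{prop:interaction}
There is $\eta>0$ such that, if $\tau_K\sigma^2\le\eta$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $P(\mf u)\ge c\sigma^q$;
\item[(b)] $N\in\{4,5\}$, $\sigma\le1/2$, and there are $a,\eps,r>0$ and $y\in\R^N$ such that $a\asymp1$,
\begin{equation}\label{eq:profile}
\int_{\R^N}|\nabla(v-aU_{\eps,y})|^2dx\le C\sigma^2,\qquad\eps\asymp r\sigma^{\frac2{N-2}},\qquad
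r\ge\begin{cases}c|\log\sigma|^{-1/2}&\text{if }N=4,\\c\sigma^{1/3}&\text{if }N=5,\end{cases}
\end{equation}
and
\begin{equation}\label{eq:P-lower}
P(\mf u)\ge c\,\sigma^q\,r^{N-\frac{N-2}2q}\,\big(r+d(y)\big)^{(K-1)q}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: reduction to a concentrated profile.}
Let $G:=G(v)$. Suppose that $|G|\ge c_1$ for some constant $c_1>0$. If $\eta$ is small in terms of $c_1$, then $|G\setminus Z|\ge c_1/2$ by \eqref{eq:budget}, and \eqref{eq:Z} gives
\[
P(\mf u)\ge c\sigma^q\int_{G\setminus Z}d^{(K-1)q}dx\ge c\sigma^q.
\]
It is therefore enough to prove that either $|G|$ is bounded from below by a constant, or (b) holds. The number $\eta$ is chosen last.

If $N=3$, then $|v|_{5/2}\le C\sigma$ by \eqref{eq:remainder} and \eqref{eq:budget}, and $|G|\ge c$ by \eqref{eq:spread}. Let $N\in\{4,5\}$, and let $\sigma_0\le1/2$ be a small constant, to be fixed in Steps 2 and 3. If $\sigma\ge\sigma_0$, then $|G|\ge c$ by \eqref{eq:spread} with $s=2^*$. So we assume that $\sigma<\sigma_0$.

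By \eqref{eq:budget} and \eqref{eq:BE}, there is $V=aU_{\eps,y}$ satisfying the first inequality in \eqref{eq:profile}. In particular,
\begin{equation}\label{eq:close}
\|v-V\|_{L^{2^*}(\R^N)}\le C\sigma.
\end{equation}
Since $v\ge0$ and $|v|_{2^*}=1$, for small $\sigma_0$ we have $a>0$ and $a\asymp1$. Furthermore,
\[
\frac{\sigma^2}2\le\int_Gv^2dx\le2\int_\Omega V^2dx+C|G|^{2/N}\sigma^2.
\]
Hence either $|G|\ge c$, or
\begin{equation}\label{eq:mass}
\sigma^2\le8\int_\Omega V^2dx.
\end{equation}
We show that \eqref{eq:mass} implies (b).

\medskip
\noindent\textit{Step 2: the length of the tail.}
For a large constant $L$, define $r$ by
\[
(\eps/r)^{\frac{N-2}2}=L\sigma.
\]
If $\sigma_0\le1/L$, then $r\ge\eps$. Therefore $V\ge2\theta$ in $B_r(y)$, where $\theta:=cL\sigma r^{-(N-2)/2}$ and $c$ does not depend on $L$. By \eqref{eq:close} and Chebyshev's inequality,
\[
|B_r(y)\cap\{v<\theta\}|\le(C\sigma/\theta)^{2^*}\le CL^{-2^*}r^N.
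\]
We fix $L$ so large that the set $T:=B_r(y)\cap\{v\ge\theta\}$ satisfies $|T|\ge\frac12|B_r(y)|$. Since $T\subset\Omega$, we have $r\le C$, and hence $\eps\le1/2$ if $\sigma_0$ is small.

The integral of $V^2$ over $\Omega$ is at most its integral over the ball with center $y$ and volume $|\Omega|$. Thus \eqref{eq:mass} gives
\[
\sigma^2\le C\eps^2|\log\eps|\quad\text{if }N=4,\qquad\sigma^2\le C\eps^2\quad\text{if }N=5.
\]
If $N=4$, we deduce first that $\sigma^2\le C\eps$, so that $|\log\eps|\le C|\log\sigma|$. Since $\eps=Lr\sigma$, it follows that $1\le Cr^2|\log\sigma|$. If $N=5$, then $r=\eps(L\sigma)^{-2/3}\ge c\sigma^{1/3}$. This completes the proof of \eqref{eq:profile}.

\medskip
\noindent\textit{Step 3: the tail meets the other components.}
By \eqref{eq:profile}, in both dimensions $r^N\ge c\sigma^{5/3}$, whereas $|Z|\le C\sigma^2$. Hence $|Z|\le\frac18|B_r(y)|$ if $\sigma_0$ is small. Since $\partial\Omega$ is smooth and $r\le C$, there is a constant $\kappa>0$ such that $|B_r(y)\cap\{d<\kappa r\}|\le\frac18|B_r(y)|$. The set
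\[
T':=T\setminus\big(Z\cup\{d<\kappa r\}\big)
\]
therefore has measure at least $\frac14|B_r(y)|$. For $x\in T'$ we have $r+d(y)\le2r+d(x)\le Cd(x)$. By \eqref{eq:Z}, on $T'$ the first $K-1$ components are at least $c(r+d(y))$, while $u_K\ge c\theta$. Integrating the product over $T'$, we obtain \eqref{eq:P-lower}.
\end{proof}

\begin{corollary}\label{cor:barrier}
Let $N\in\{3,4\}$ and $\tau_K\sigma^2\le\eta$. Then
\[
|\beta|\le C\tau_K\sigma^\vartheta,\qquad\text{where }\vartheta:=2-q\ \text{ if }N=3,\quad\vartheta:=\tfrac12\ \text{ if }N=4.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:budget}, it suffices to show that $P(\mf u)\ge c\sigma^{2-\vartheta}$. For $N=3$ this is (a). For $N=4$ we have $q\le4/3$ and $(K-1)q=4-q$. In case (a), $P(\mf u)\ge c\sigma^q\ge c\sigma^{3/2}$. In case (b),
\[
P(\mf u)\ge c\sigma^qr^{8-2q}\ge c\sigma^q|\log\sigma|^{q-4}\ge c\sigma^{3/2}.\qedhere
\]
\end{proof}

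\begin{corollary}\label{cor:no-loss}
Let $N\in\{3,4\}$, and let all the $\lambda_i$ and $\mu_i$ be fixed. Let $\beta_n<0$, and let $\mf u_n$ be nonnegative minimizers for $\cB_{\beta_n}$, one component of which converges weakly to zero. Then $(\beta_n)$ is bounded, and $\beta_n\to0$ if $(N,K)\ne(3,3)$.
\end{corollary}

\begin{proof}
After relabelling, $u_{K,n}\rightharpoonup0$. Since $|u_{K,n}|_{2^*}\asymp1$, the corresponding numbers $\sigma_n$ tend to zero. For large $n$, Corollary \ref{cor:barrier} gives $|\beta_n|\le C\sigma_n^\vartheta$. Here $\vartheta\ge0$, with equality only for $N=K=3$.
\end{proof}

\section{Least energy solutions and the threshold $\beta^*$}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:high}]
By Lemma \ref{lem:upper}, $\cB_\beta<\cC$ for every $\beta<0$. Proposition \ref{prop:compact} provides a nonnegative minimizer, and Proposition \ref{prop:solution} shows that it is a solution.
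\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Put $\bar\mu:=(\prod_i\mu_i)^{1/K}$. Let $v_i$ minimize $R_i$, with $\mu_i|v_i|_{2^*}^{2^*}=1$. H\"older's inequality gives $P(\mf v)\le1/\bar\mu$. Thus, for $|\beta|<\bar\mu$,
\[
\cB_\beta\le Q_\beta(\mf v)\le\Big(1-\frac{|\beta|}{\bar\mu}\Big)^{-\frac{N-2}2}\sum_{i=1}^KB_{\mu_i}.
\]
This is smaller than $\cC$ when $|\beta|$ is smaller than the bound in \eqref{eq:explicit}. By Lemma \ref{lem:Q}, the set $\{\beta<0:\cB_\beta<\cC\}$ is then an open interval $(\beta^*,0)$, and $\beta^*$ satisfies \eqref{eq:explicit}. By Lemma \ref{lem:upper}, $\cB_\beta=\cC$ for every finite $\beta\le\beta^*$.

(1) This follows from Propositions \ref{prop:compact} and \ref{prop:solution}.

(2) Suppose that $-\infty<\beta<\beta^*$ and that $\mf u$ is a nonnegative minimizer for $\cB_\beta$. By Proposition \ref{prop:solution}, $P(\mf u)>0$. Hence
\[
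\cC=\cB_{\beta^*}\le Q_{\beta^*}(\mf u)<Q_\beta(\mf u)=\cB_\beta=\cC,
\]
a contradiction.

(3) Let $\beta_n\downarrow\beta^*$, and let $\mf u_n$ be the minimizers given by (1). Since $\beta^*\ne0$, Corollary \ref{cor:no-loss} excludes alternative (I) in Proposition \ref{prop:compact}. Thus a subsequence converges to a nonnegative minimizer for $\cB_{\beta^*}$, which is a solution by Proposition \ref{prop:solution}.

(4) Let $\mf u$ be a nonnegative minimizer for $\cB_{-\infty}$, and let $\beta<0$. Then $\mf u\in\cM_\beta$ and $P(\mf u)=0$, so $\mf u$ is not a minimizer for $\cB_\beta$, by Proposition \ref{prop:solution}. Hence $\cB_\beta<J(\mf u)=\cB_{-\infty}\le\cC$, and $\beta^*=-\infty$. Conversely, let $\beta^*=-\infty$, and take nonnegative minimizers $\mf u_n$ for $\beta_n=-n$. Corollary \ref{cor:no-loss} excludes (I), and Proposition \ref{prop:compact} provides a minimizer for $\cB_{-\infty}$. The last assertion in (4) is contained in Proposition \ref{prop:compact}.
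\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}, part (3)]
Fix $\underline\lambda$ as in Section \ref{sec:interaction}, and let $\tau_K$ be so small that $\lambda_K\ge\underline\lambda$ and $\tau_K|\Omega|^{2/N}\le\eta$. For every $\beta\in(\beta^*,0)$ there is a nonnegative minimizer, and Corollary \ref{cor:barrier} applies to it. Therefore $|\beta|\le C\tau_K$, with $C$ independent of $\beta$ and $\lambda_K$. It follows that $|\beta^*|\le C\tau_K$.
\end{proof}

\section{Asymptotic behavior as $\beta\to-\infty$}\label{sec:asymptotic}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The alternative is Proposition \ref{prop:compact} with $\beta=-\infty$. In case (I) we already know that $\beta_nP(\mf u_n)\to0$. In case (II),
\[
\beta_nP(\mf u_n)=\|u_{1,n}\|_1^2-\mu_1|u_{1,n}|_{2^*}^{2^*}\to0,
\]
because the limit belongs to $\cM_{-\infty}$. This applies to every subsequence, so the whole sequence $\beta_nP(\mf u_n)$ tends to zero. If $N\ge6$, then $J(\mf u_n)\le\cB_{-\infty}<\cC$ by Lemma \ref{lem:upper}, which excludes (I). If $N=3,4$, then (I) is excluded by Corollary \ref{cor:no-loss}.
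\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
(1) Alternative (II) implies that $\cB_{-\infty}$ is attained. Alternative (I) implies that $\cC=\lim\cB_{\beta_n}\le\cB_{-\infty}$. The assertions now follow from Theorem \ref{thm:non}-(1) and Lemma \ref{lem:upper}-(3).

(2) After relabelling, $\ell=K$ and $\cC_K=\cC$. We apply the results of Section \ref{sec:interaction} to $\mf u_n$, and add the index $n$ to the quantities defined there. We have $\sigma_n\to0$. Case (a) of Proposition \ref{prop:interaction}, together with \eqref{eq:budget}, would give $|\beta_n|\le C\sigma_n^{2-q}$. Hence (b) holds for large $n$.

Put $\rho_n:=\sigma_n^{-1/3}(r_n+d(y_n))$. By \eqref{eq:profile}, $r_n\ge c\sigma_n^{1/3}$ and $\rho_n\ge c$. From \eqref{eq:P-lower} and \eqref{eq:gamma} we obtain
\[
P(\mf u_n)\ge c\,\sigma_n^{q+\frac13(5-\frac{3q}2)+\frac13(\frac{10}3-q)}\rho_n^{(K-1)q}=c\,\sigma_n^{2+\frac1\gamma}\rho_n^{(K-1)q}.
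\]
Therefore \eqref{eq:budget} and Lemma \ref{lem:upper}-(2) give
\[
|\beta_n|\,\sigma_n^{1/\gamma}\rho_n^{(K-1)q}\le C,\qquad c|\beta_n|^{-2\gamma}\le\cC-\cB_{\beta_n}\le C\sigma_n^2.
\]
The second relation says that $|\beta_n|\sigma_n^{1/\gamma}\ge c$. Combining it with the first one, we find
\[
\sigma_n\asymp|\beta_n|^{-\gamma},\qquad\rho_n\asymp1,\qquad\cC-\cB_{\beta_n}\asymp|\beta_n|^{-2\gamma}.
\]
In particular $r_n\asymp\sigma_n^{1/3}$, $d(y_n)\le C\sigma_n^{1/3}$ and $\eps_n\asymp r_n\sigma_n^{2/3}\asymp\sigma_n$.

To bound $d(y_n)$ from below, let $s_n:=\eps_n+\dist(y_n,\R^5\setminus\Omega)$. Since $\Omega$ is smooth, the set $B_{2s_n}(y_n)\setminus\Omega$ has measure at least $cs_n^5$. On this set $v_n=0$ and $a_nU_{\eps_n,y_n}\ge c\eps_n^{3/2}s_n^{-3}$. By \eqref{eq:close}, $(\eps_n/s_n)^{3/2}\le C\sigma_n$, that is, $s_n\ge c\sigma_n^{1/3}$. Since $\eps_n=o(\sigma_n^{1/3})$, for large $n$ we have $y_n\in\Omega$ and $d(y_n)\asymp\sigma_n^{1/3}\asymp|\beta_n|^{-\gamma/3}$.

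It remains to identify the amplitude. The $L^{2^*}(\R^5)$ norm of a bubble is $S^{3/4}$, so $a_n\to S^{-3/4}$ by \eqref{eq:close}. By (I), $\|u_{K,n}\|_K^2\to5A_{\mu_K}$. Since $\beta_nP(\mf u_n)\to0$, the Nehari identity gives $\mu_K|u_{K,n}|_{2^*}^{2^*}\to\mu_K^{-3/2}S^{5/2}$, that is, $|u_{K,n}|_{2^*}\to(S/\mu_K)^{3/4}$. The first inequality in \eqref{eq:profile} now shows that $u_{K,n}-\mu_K^{-3/4}U_{\eps_n,y_n}\to0$ in $D^{1,2}(\R^5)$.
\end{proof}

\end{document}
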